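\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}

\title{A tangent line proof of the improved $L^p$ Hardy inequality with best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the improved $L^p$ Hardy inequality of Barbatis, Filippas and Tertikas, in which distance is measured from a surface of codimension $1\leq k\leq N$, and of the optimality of its constants and weight. Both are read off from the convex function $\Lambda(s)=|(k+s-p)/p|^p$. The inequality comes from a tangent line of $\Lambda$, and the optimality from its Taylor polynomial at zero. The two best constants are $\Lambda(0)$ and $\Lambda''(0)/2$.\newline
{\bf AMS Subject Classification: }26D10, 35J20 (46E35)\newline
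{\bf Keywords: }Hardy inequality, logarithmic remainder, best constants, convexity
\end{abstract}

\section{Introduction}

Let $p>1$. Two basic forms of Hardy's inequality can be written together as
\begin{equation}
\int_{\Omega}|\nabla u|^pdx\geq\Bigl|\frac{k-p}{p}\Bigr|^p\int_{\Omega}\frac{|u|^p}{d^p}dx,
\qquad u\in C_c^{\infty}(\Omega\setminus K),
\label{hardy}
\end{equation}
where $\Omega\subset\R^N$ is a domain and $d(x)=\dist(x,K)$. In the first, $K$ is a point and $k=N$. In the second, $\Omega$ is convex, $K=\partial\Omega$ and $k=1$; see \cite{MMP}. For $p=2$ and bounded $\Omega$, Brezis and V\'azquez \cite{BV} and Brezis and Marcus \cite{BM} found positive terms that can be added on the right, although the constant is sharp.

Barbatis, Filippas and Tertikas \cite{BFT} obtained the sharp logarithmic term for every $p>1$ and for a closed, piecewise smooth surface $K$ of any codimension $k$. As in their paper, $K$ is a point if $k=N$, and $K=\partial\Omega$ if $k=1$. Their hypothesis, whose weak formulation is recalled in Section 2, is
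\[
p\neq k,\qquad \Delta_p d^{\frac{p-k}{p-1}}\leq 0\quad\mbox{in }\Omega\setminus K. \tag{C}
\]
To state their theorem we put $X(r)=-1/\log r$ for $0<r<1$, and
\[
H=\frac{k-p}{p},\qquad B=\frac{p-1}{2p}|H|^{p-2},\qquad
I[u]=\int_{\Omega}|\nabla u|^pdx-|H|^p\int_{\Omega}\frac{|u|^p}{d^p}dx.
\]

{\bf Theorem A (Improved Hardy Inequality, \cite{BFT})}
{\em Assume that (C) holds and that $d$ is bounded on $\Omega$.

(1) There is $\kappa=\kappa(k,p)\geq1$ such that, whenever $D\geq D_0:=\kappa\sup_{\Omega}d$,
\begin{equation}
I[u]\geq B\int_{\Omega}\frac{|u|^p}{d^p}X^2(d/D)dx,\qquad u\in W^{1,p}_0(\Omega\setminus K).
\label{main}
\end{equation}
For $2\leq p<k$ one may take $\kappa=1$.

(2) The constants $|H|^p$ and $B$ and the power $X^2$ are optimal in each of the following situations:
\begin{align*}
(a)\quad& k=N\mbox{ and }K=\{0\}\subset\Omega;\\
(b)\quad& k=1\mbox{ and }K=\partial\Omega;\\
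(c)\quad& 2\leq k\leq N-1\mbox{ and }K\cap\Omega\neq\emptyset.
\end{align*}}

Part (2) consists of three assertions. The constant in (\ref{hardy}) cannot be increased. There is no $D\geq D_0$ for which (\ref{main}) holds with a constant larger than $B$. Nor is there one for which it holds with $cX^{\gamma}$ in place of $BX^2$, where $c>0$ and $\gamma<2$.

In \cite{BFT}, part (1) is proved with a vector field containing a quadratic polynomial in $X$. One coefficient is left free. It is fixed, separately in four ranges of $(p,k)$, after computing three derivatives of the resulting potential. Part (2) is proved by a double limit in a two-parameter family of test functions. It relies on a recursion between weighted integrals, and on an estimate for $\Delta d$ taken from \cite{AS}. The extensions in \cite{BFT2,P,CLZ} build on this scheme. When $K$ is a point, explicit supersolutions have also been used. See \cite{GP}, and especially \cite{LLM}, where they lead to a simplified proof in the exterior of a ball. The one-dimensional problem is closely related to the oscillation results of \cite{ES}.

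The purpose of this note is to prove all of Theorem A more simply. We regard the Hardy constant as a function of the codimension:
\begin{equation}
\Lambda(s)=\Bigl|\frac{k+s-p}{p}\Bigr|^p=\Bigl|H+\frac sp\Bigr|^p,\qquad
\Lambda(0)=|H|^p,\qquad\Lambda''(0)=2B.
\label{lambda}
\end{equation}
In terms of $f=|u|^pd^{k-p}$ and $t=\log(D/d)$, the part of the energy in the direction of $\nabla d$ has density $f\Lambda(f'/f)$ with respect to $d^{-k}dx$. For part (1) we bound $\Lambda$ below by its tangent at $s=1/(t-b)$, where $b$ is a constant. The error is of order $t^{-3}$, and the shift $b$ absorbs it whatever its sign. No quadratic correction is needed, the potential is never computed explicitly, and one argument covers all four ranges. For part (2) we take $f=te^{-\epsilon t}$ and bound $\Lambda$ above by its Taylor expansion. This needs a single limit, no recursion and no information on $\Delta d$.

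We add two remarks.

1. Several ingredients are borrowed. The function $f$ equals $|v|^p$, where $v=ud^H$ is the change of variables of \cite{BM,BV,BFT}. A convexity inequality followed by an integration by parts also underlies the vector field method of \cite{BFT}, Picone's identity \cite{AH} and the Riccati pairs of \cite{KKPZ}. In that language our tangent corresponds to the supersolution $d^{-H}(t-b)^{1/p}$, and functions of this kind occur in \cite{LLM,GP}. Our test functions are those of \cite[Section 5]{BFT} at the endpoint $\theta=1/p$, which is excluded there. The Taylor bound we apply to them is used in \cite{BFT,BFT2}, and normal coordinates are used in \cite{CLZ}. The contribution of this note is the reduction of part (1) to Lemma \ref{lem:scalar}, together with the direct estimate at the endpoint in Section 4.

2. The constant $D_0$ is denoted by $D_0(k,p)$ in \cite{BFT}, where the proof likewise gives a multiple of $\sup_{\Omega}d$. We shall see that $\kappa=e^{12/|H|}$ is always admissible.

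Section 2 contains the two geometric facts we need. Part (1) of Theorem A is proved in Section 3, and part (2) in Section 4. No result from the papers cited above is used.

\section{The geometric setting}

The function $d$ is Lipschitz, and $|\nabla d|=1$ a.e.\ outside $K$. Given $D>0$, we write on $\Omega\setminus K$
\[
t=\log(D/d),\qquad d\mu=d^{-k}dx,\qquad Zg=-d\,\nabla d\cdot\nabla g .
\]
Thus $X(d/D)=1/t$. The operator $Z$ obeys the product and chain rules, with $Zd=-d$ and $Zt=1$ a.e., so it plays the role of differentiation in $t$.

Formally, (C) says that $H(d\Delta d+1-k)\geq0$. Its precise meaning in \cite{BFT} is that $H\neq0$ and
\[
H\int_{\Omega}(Z\varphi-k\varphi)\,dx\geq0,\qquad 0\leq\varphi\in C^1_c(\Omega\setminus K).
\]
By mollification, $\varphi$ may be any non-negative Lipschitz function with compact support in $\Omega\setminus K$. If $g$ is such a function, the choice $\varphi=d^{-k}g$ gives
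\begin{equation}
H\int_{\Omega}Zg\,d\mu\geq0 .
\label{C}
\end{equation}
This is all the geometry required for part (1).

For part (2) we work near one point $x_0$ around which $K$ is a smooth submanifold. Such points are dense in a piecewise smooth surface, so in cases (a) and (c) we may take $x_0\in\Omega$. Let $\psi(y)$, $y\in\R^{N-k}$, parametrize $K$ near $x_0=\psi(0)$, let $\nu_1(y),\ldots,\nu_k(y)$ be a smooth orthonormal frame of normals, and set
\[
F(y,z)=\psi(y)+z_1\nu_1(y)+\cdots+z_k\nu_k(y).
\]
(If $k=N$ the variable $y$ is absent.) By the inverse function theorem, $F$ is a diffeomorphism near the origin. For small $\delta>0$ let $U_{\delta}$ be the image of $\{|y|<\delta,\ |z|<\delta\}$. A point of $U_{\delta}$ is joined to any nearest point of $K$ by a short normal segment. Since $F$ is injective near the origin, it follows that $d(F(y,z))=|z|$.

\begin{lemma}
Assume (a), (b) or (c). Let $\delta$ be small and $t_0=\log(D/\delta)$. Let $\rho\geq0$ be Lipschitz on $U_{\delta}$, with $\rho(x_0)>0$. Then there is a non-negative function $m(\tau)=m_0+O(e^{-\tau})$ on $(t_0,\infty)$, with $m_0>0$, such that
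\[
\int_{\Omega\cap U_{\delta}}\rho\,G(t)\,d\mu=\int_{t_0}^{\infty}G(\tau)m(\tau)\,d\tau
\]
for every measurable $G$ that is non-negative or integrable.
\label{lem:tube}
\end{lemma}
{\em Proof.} Write $z=r\omega$ with $|\omega|=1$. In cases (a) and (c) we have $U_{\delta}\subset\Omega$, and $\omega$ ranges over the whole sphere. In case (b) the two halves $\pm z>0$ of $U_{\delta}$ are connected and do not meet $\partial\Omega$. Hence $\Omega\cap U_{\delta}$ consists of one or both of them, and $\omega$ ranges over a non-empty subset of $\{\pm1\}$.

If $J=|\det F'|$, then $d\mu=J\,dy\,d\omega\,dr/r$. The formula therefore holds with
\[
m(\tau)=\iint\rho(F(y,r\omega))J(y,r\omega)\,dy\,d\omega,\qquad r=De^{-\tau}.
\]
This integral is Lipschitz in $r$ and positive at $r=0$. $\hfill //$

\section{The inequality by the tangent line approach}

We begin with an inequality in one real variable.

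\begin{lemma}
Let $p\neq k$. There is $b=b(k,p)\geq0$, equal to zero if $2\leq p<k$, with the following property. On the interval $S=\{s\geq0:\ bs\leq1\}$ the function $\Lambda$ is smooth, $\Lambda'/H>0$, and
\begin{equation}
W(s):=\Lambda(s)-s\Lambda'(s)+s^2\Lambda''(s)\geq|H|^p+B\Bigl(\frac{s}{1+bs}\Bigr)^2 .
\label{W}
\end{equation}
\label{lem:scalar}
\end{lemma}
{\em Proof.} Choose $b$ so that
\begin{equation}
1+\frac{s}{pH}>0\quad\mbox{and}\quad\Lambda'''(s)\geq-\frac{bB}{2},\qquad s\in S.
\label{b}
\end{equation}
Every large $b$ will do, because $\Lambda$ is smooth near zero. If $2\leq p<k$ then $b=0$ will do, because $H>0$ and $\Lambda''(s)=\frac{p-1}{p}(H+s/p)^{p-2}$ is non-decreasing for $s\geq0$.

The first condition in (\ref{b}) gives the smoothness of $\Lambda$ and the sign of $\Lambda'$. By Taylor's formula centered at $s$, we have $\Lambda(0)=\Lambda(s)-s\Lambda'(s)+\frac12s^2\Lambda''(\xi)$ for some $\xi\in[0,s]$. Hence (\ref{lambda}) and the second condition yield
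\[
W(s)-|H|^p=s^2\Bigl(B+\frac{\Lambda''(s)-\Lambda''(0)}{2}+\frac{\Lambda''(s)-\Lambda''(\xi)}{2}\Bigr)
\geq Bs^2\Bigl(1-\frac{bs}{2}\Bigr).
\]
Finally, $1-x/2\geq(1+x)^{-1}\geq(1+x)^{-2}$ for $0\leq x\leq1$. $\hfill //$

\medskip
{\em Proof of Theorem A(1).} Let $\kappa=e^{2b}$. By Fatou's lemma it suffices to treat $D>D_0$ and $u\in C_c^{\infty}(\Omega\setminus K)$. (The set $\{d=D_0\}$, on which $X(d/D_0)$ is undefined, is null because $|\nabla d|=1$ a.e.) Then $t>2b$, so the function $s=1/(t-b)$ takes values in $S$. It satisfies
\[
Zs=-s^2,\qquad\frac{s}{1+bs}=\frac1t=X(d/D).
\]

Put $f=|u|^pd^{k-p}$. Where $u\neq0$ we have $Zu/u=H+Zf/(pf)$. We use $d|\nabla u|\geq|Zu|$, and then the fact that the convex function $\Lambda$ lies above its tangent at $s$:
\begin{align*}
d^k|\nabla u|^p\;\geq\; f\,\Lambda(Zf/f)
&\;\geq\; f\bigl(\Lambda(s)-s\Lambda'(s)\bigr)+\Lambda'(s)\,Zf\\
&\;=\; f\,W(s)+Z\bigl(\Lambda'(s)f\bigr).
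\end{align*}
Where $u=0$ we have $f=Zf=0$ a.e., so the inequality between the first and last expressions holds there too.

Now integrate with respect to $\mu$. The last term has a non-negative integral, by (\ref{C}) with $g=\Lambda'(s)f/H\geq0$. Thus (\ref{W}) gives
\[
\int_{\Omega}|\nabla u|^pdx\geq\int_{\Omega}f\,W(s)\,d\mu
\geq\int_{\Omega}\frac{|u|^p}{d^p}\bigl(|H|^p+BX^2(d/D)\bigr)dx,
\]
which is (\ref{main}). $\hfill //$

\medskip
{\bf Remark} The value $b=6/|H|$ always satisfies (\ref{b}). Indeed, for $s\in S$ the number $y=s/(pH)$ then obeys $|y|\leq1/(6p)$, so that $(1+y)^{p-3}\leq\max\{e^{1/6},(6/5)^2\}<3/2$. Hence
\[
|\Lambda'''(s)|=2B\,\frac{|p-2|}{p|H|}(1+y)^{p-3}\leq\frac{3B}{|H|}=\frac{bB}{2}.
\]
This gives $\kappa=e^{12/|H|}$.

\section{Optimality of the constants and the weight}

The three assertions of part (2) are special cases of one statement, for which (C) is not needed.

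\begin{theorem}
Let $p\neq k$ and $D>0$, and assume (a), (b) or (c). Suppose that a measurable function $V\geq0$ satisfies
\begin{equation}
I[u]\geq\int_{\Omega}\frac{|u|^p}{d^p}V\,dx,\qquad u\in C_c^{\infty}(\Omega\setminus K).
\label{V}
\end{equation}
Then $\liminf_{d(x)\to0}V(x)/X^2(d(x)/D)\leq B$.
\label{th:best}
\end{theorem}
{\em Proof.} Otherwise there are $B'>B$ and a small $\delta\leq D/e$ such that $V\geq B't^{-2}$ on $U:=(\Omega\cap U_{\delta})\setminus K$. Note that $t>t_0\geq1$ on $U$. Fix $0\leq\phi\in C_c^{\infty}(U_{\delta})$ with $\phi(x_0)=1$. For $0<\epsilon<1$ set
\[
f(t)=te^{-\epsilon t},\qquad\sigma=\frac{f'}{f}=\frac1t-\epsilon,\qquad u=\phi\,d^{-H}f(t)^{1/p},
\]
with $u=0$ outside $U$. Below, $C$ denotes constants independent of $\epsilon$.

Since $|\sigma|\leq\max\{1/t,\epsilon\}\leq1$ and $fd\leq Dte^{-t}$, on $U$ we have
\begin{equation}
d^k|\nabla u|^p=f\,\Bigl|\phi\Bigl(H+\frac{\sigma}{p}\Bigr)\nabla d-d\,\nabla\phi\Bigr|^p
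\leq\phi^pf\,\Lambda(\sigma)+Cte^{-t}.
\label{grad}
\end{equation}
By Lemma \ref{lem:tube} with $\rho=1$, both $\nabla u$ and $u/d$ are in $L^p$. Take a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $\chi(nd)u$ belong to $C_c^{\infty}(\Omega\setminus K)$, and $|\nabla\chi(nd)|\leq C/d$. Letting $n\to\infty$, with dominated convergence on the left of (\ref{V}) and Fatou's lemma on the right, we see that (\ref{V}) holds for $u$.

The function $\Lambda$ is smooth near zero and bounded on $[-1,1]$. Therefore
\begin{align*}
\Lambda(\sigma)&\leq|H|^p+\Lambda'(0)\sigma+B\sigma^2+C|\sigma|^3\\
&\leq|H|^p+\Lambda'(0)\sigma+Bt^{-2}+C(\epsilon^2+t^{-3}).
\end{align*}
We insert this in (\ref{grad}), note that $f\sigma=f'$ and $f\leq t$, and apply (\ref{V}). The result is
\[
(B'-B)\int_U\phi^pf\,t^{-2}d\mu\leq\Lambda'(0)\int_U\phi^pf'\,d\mu
+C\int_U\bigl(\epsilon^2f+t^{-2}+te^{-t}\bigr)d\mu .
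\]
The last integral is bounded independently of $\epsilon$, by Lemma \ref{lem:tube} with $\rho=1$ and because $\int_0^{\infty}\epsilon^2f\,d\tau=1$. To the other two we apply the lemma with $\rho=\phi^p$. As $|f'|\leq1$ and $0\leq f(t_0)\leq t_0$,
\[
\int_U\phi^pf'\,d\mu=\int_{t_0}^{\infty}f'(\tau)\bigl(m_0+O(e^{-\tau})\bigr)d\tau=-m_0f(t_0)+O(1)
\]
is bounded as well. We are left with
\[
(B'-B)\int_{t_0}^{\infty}\frac{e^{-\epsilon\tau}}{\tau}\,m(\tau)\,d\tau\leq C .
\]
Since $m(\tau)\to m_0>0$, the left side tends to infinity as $\epsilon\to0$. This is a contradiction. $\hfill //$

\medskip
{\em Proof of Theorem A(2).} Suppose that (\ref{V}) holds with $V=cX^{\gamma}(d/D)$, where $c>0$ and $D\geq D_0$. Since $X(d/D)\to0$ as $d\to0$, Theorem \ref{th:best} shows that $\gamma\geq2$, and that $c\leq B$ if $\gamma=2$. In particular $\gamma=0$ is impossible, which means that the constant $|H|^p$ in (\ref{hardy}) cannot be increased. $\hfill //$

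\end{document}
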